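\documentclass[oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\At}{\widetilde A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spann}{span}

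\begin{document}
\title[Dissipative extensions]{The Dissipative Extensions of an Arbitrary Dissipative Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an extension of a closed dissipative operator $A$ to be dissipative. Nothing is assumed about the imaginary part of $A$, or about the domain or the action of the extension. The condition comes from a von Neumann formula in the energy space of $A$ and yields a bijective parametrization of all maximally dissipative extensions. We also characterize the domains of dissipative extensions, with the optimal bound on the extension. For $A=S+iV$, we remove both hypotheses from Fischbacher's theorem on non-proper extensions and settle the case left open there. Examples with differential operators are included.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to describe all dissipative extensions of a dissipative operator $A$, and the domains on which they can be defined. Our starting point is the criterion of Fischbacher \cite{F18} for operators $A=S+iV$. We dispense with its two hypotheses, with its restriction on the domain of the extension, and with the decomposition $A=S+iV$ itself.

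\subsection{Dissipative operators and their extensions}
Let $\cH$ be a complex Hilbert space, with inner product linear in the second entry. A densely defined operator $A$ is \emph{dissipative} if $\Imag\ip f{Af}\ge0$ on $\cD(A)$. It is \emph{maximally dissipative} if, in addition, it has no dissipative extension other than itself. By a theorem of Phillips \cite{Ph}, the latter happens exactly when $iA$ generates a contraction semigroup.

The Cayley transform turns the extension problem into one for contractions, which was solved by Crandall \cite{C}; see also \cite{AG}. His formula contains the defect operator of the adjoint of the Cayley transform, which can seldom be computed. One therefore wants a description by boundary data, a problem that goes back to Phillips (see the survey \cite{Arl}). Crandall and Phillips \cite{CP} treated $A=S+iV$ with $S$ symmetric and $V\ge0$ selfadjoint. They worked in the form domain of $V$ and obtained extensions whose domains lie in that space.

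\subsection{The criteria of Fischbacher and of Arlinski\u\i\ and Popov}
Let $S$ and $V\ge0$ be symmetric on a common dense domain, and let $A$ and $\At$ be the closures of $S+iV$ and $S-iV$. These are the \emph{dual pairs with the common core property} of \cite{FNW}. An extension of $A$ with domain in $\cD(\At^*)$ can be written as
\begin{equation}\label{eq:AVL}
A_{\cV,\cL}(f+v)=\At^*(f+v)+\cL v,\qquad f\in\cD(A),\ v\in\cV,
\end{equation}
where $\cV\subset\cD(\At^*)$ is a subspace with $\cV\cap\cD(A)=\{0\}$ and $\cL:\cV\to\cH$ is linear. It is \emph{proper} if $\cL=0$. Let $V_F$ and $V_K$ be the Friedrichs and Kre\u\i n--von Neumann extensions of $V$. Under the hypotheses
\begin{equation}\label{eq:hyp}
\cV\subset\cD(V_K^{1/2})\quad\text{and}\quad\ran\cL\subset\ran V_F^{1/2},
\end{equation}
the main theorem of \cite{F18} (Theorem 4.4; we use the numbering of the arXiv version) states that $A_{\cV,\cL}$ is dissipative if and only if
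\[
\Imag\ip v{(\At^*+\cL)v}\ge\tfrac14\|\mathcal UV_F^{-1/2}\cL v+2iV_K^{1/2}v\|^2,\qquad v\in\cV,
\]
where $\mathcal U$ is a certain partial isometry. The case in which both hypotheses fail is left open in \cite[Remark 4.7]{F18}.

In \cite{F21}, Fischbacher obtained a criterion for arbitrary extensions, provided that the form $\Imag\ip f{Af}$ is closable and bounded below by $\varepsilon\|f\|^2$ with $\varepsilon>0$. The case of bounded $V$ is studied further in \cite{FPW}. Arlinski\u\i\ and Popov \cite{AP} described all maximal extensions by abstract boundary conditions in the sectorial case, which in our convention is $|\Real\ip f{Af}|\le C\Imag\ip f{Af}$.

\subsection{Our approach}
Every dissipative $A$ induces a \emph{symmetric} operator $T$ in its energy space. Applying von Neumann's formula to $T$, we obtain a criterion for all extensions of all closed dissipative operators (Theorem \ref{thm:main}). We then parametrize the maximal ones bijectively by contractions (Theorem \ref{thm:param}). The form $\Imag\ip f{Af}$ need not be closable or strictly positive, $A$ need not be sectorial, and the defect may be infinite. The use of the energy space is an idea of \cite{CP}. As in \cite{AtE}, we handle non-closable forms by allowing its map into $\cH$ to have a kernel.

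Next we ask which domains occur. If $\cD\supset\cD(A)$ is a Hilbert space continuously embedded in $\cH$, then it is the domain of a dissipative extension if and only if, for some $c\geq0$,
\begin{equation}\label{eq:introdom}
\Imag\ip w{Af}\le c\,\|w\|\,\|w+f\|_{\cD},\qquad w\in\cD,\ f\in\cD(A).
\end{equation}
The least such $c$ is the least possible norm of the extension as a map $\cD\to\cH$ (Theorem \ref{thm:domain}). It follows that the domains of the maximally dissipative extensions are unchanged by bounded perturbations which keep $A$ dissipative (Corollary \ref{cor:quasi}).

For the operators \eqref{eq:AVL}, the result is as follows (Theorem \ref{thm:pair}). The operator $A_{\cV,\cL}$ is dissipative if and only if every $v\in\cV$ splits as $v=v_F+\kappa$, with $v_F\in\cD(V_F^{1/2})$ and $\kappa\in\ker(V^*+1)$, such that $\cL v-2i\kappa\in\ran V_F^{1/2}$ and
\begin{equation}\label{eq:new}
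\Imag\ip v{(\At^*+\cL)v}\ge\tfrac14\|V_F^{-1/2}(\cL v-2i\kappa)+2iV_F^{1/2}v_F\|^2.
\end{equation}
Both hypotheses in \eqref{eq:hyp} can fail for a dissipative extension, and this leads to a correction of two statements in \cite{F18} (Remark \ref{rem:correction}). Finally, we show that the operators \eqref{eq:AVL} include all dissipative extensions only when $V$ is bounded or $A$ is already maximal (Theorem \ref{thm:bounded}).

\section{Notation and known results}
Throughout, $A$ is closed and dissipative, and $\cN:=\ker(A^*-i)$. We use three classical results.

\begin{proposition}[\cite{Ph}]\label{prop:Ph}
A dissipative operator $B$ is closable. It is maximally dissipative if and only if $B+i\mu$ is onto for one, and then for every, $\mu>0$. Moreover, $A+i$ is injective and $\cH=\ran(A+i)\oplus\cN$.
\end{proposition}

\begin{proposition}[von Neumann's formula]\label{prop:vN}
Let $T$ be closed and symmetric, and let $\cN_\pm=\ker(T^*\mp i)$. Then $\ran(T\pm i)=\cN_\pm^\perp$ and $\cD(T^*)=\cD(T)\dotplus\cN_+\dotplus\cN_-$. For $u=u_0+u_++u_-$ in this decomposition, $\Imag\ip u{T^*u}=\|u_+\|^2-\|u_-\|^2$.
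\end{proposition}

\begin{proposition}[\cite{AN}]\label{prop:AN}
Let $V\ge0$ be symmetric. Then $v\in\cD(V_K^{1/2})$ if and only if there is a constant $C$ with $|\ip{Vf}v|^2\le C\ip f{Vf}$ for all $f\in\cD(V)$.
\end{proposition}

We write $V_F^{-1/2}$ for the inverse of the part of $V_F^{1/2}$ in $\overline{\ran}\,V_F^{1/2}$. Since $\cD(V)$ is a core for $V_F^{1/2}$, for $h\in\cH$ and $g\in\overline{\ran}\,V_F^{1/2}$ we have
\begin{equation}\label{eq:range}
\ip fh=\ip{V_F^{1/2}f}g\ \text{ for all }f\in\cD(V)\quad\Longleftrightarrow\quad h\in\ran V_F^{1/2}\ \text{ and }\ g=V_F^{-1/2}h.
\end{equation}

\section{The energy space}
Completing $\cD(A)$ modulo the null space of the non-negative form $\Imag\ip f{Af}$, we obtain a Hilbert space $\cE$ and a linear map $Q:\cD(A)\to\cE$ with dense range such that
\[
\ip f{Ag}-\ip{Af}g=2i\ip{Qf}{Qg},\qquad f,g\in\cD(A).
\]
In particular $\|Qf\|^2=\Imag\ip f{Af}$, so $Q$ is continuous in the graph norm of $A$.

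\begin{definition}
The \emph{energy space} $\cH_+$ is the closure of $\{(f,Qf):f\in\cD(A)\}$ in $\cH\oplus\cE$. We identify $f\in\cD(A)$ with $(f,Qf)$, and denote the two coordinate maps by $J:\cH_+\to\cH$ and $Q:\cH_+\to\cE$. The operator $T$ is the closure in $\cH_+$ of
\[
f\mapsto J^*Af-iQ^*Qf,\qquad f\in\cD(A).
\]
\end{definition}

Here and below, $J^*$ and $Q^*$ are the adjoints of the bounded coordinate maps. Both are injective, because $J$ and $Q$ have dense range, and $J^*J+Q^*Q=1$. The map defining $T$ is densely defined and has the real quadratic form $\Real\ip f{Af}$. Hence it is closable, and $T$ is symmetric. Moreover,
\begin{equation}\label{eq:T}
(T+i)f=J^*(A+i)f,\qquad f\in\cD(A).
\end{equation}
Put $\cN_\pm:=\ker(T^*\mp i)\subset\cH_+$. By \eqref{eq:T},
\begin{equation}\label{eq:Nplus}
\cN_+=\{u\in\cH_+:Ju\in\cN\}=\cH_+\cap(\cN\oplus\cE).
\end{equation}

\begin{example}\label{ex:core}
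Let $(A,\At)$ be the closures of $S\pm iV$ as above. Then $\cE=\overline{\ran}\,V_F^{1/2}$ and $Q=V_F^{1/2}$. The space $\cH_+$ is $\cD(V_F^{1/2})$ with the graph norm, $J$ is the inclusion, and $J^*=(V_F+1)^{-1}$. The operator $T$ is the closure of $(V_F+1)^{-1}S$, and
\[
\cN_+=\ker(A^*-i)\cap\cD(V_F^{1/2}),\qquad \cN_-=\ker(\At^*+i)\cap\cD(V_F^{1/2}).
\]
\end{example}

The following space will turn out to contain the domain of every dissipative extension.

\begin{lemma}\label{lem:W}
Let $\cW$ be the set of $v\in\cH$ for which $f\mapsto\ip{Af}v$ is bounded on $\cD(A)$ in the norm of $\cH_+$. Then $\cW=J\cD(T^*)+\cN$, and every $v\in\cW$ has a unique representation
\begin{equation}\label{eq:decomp}
v=J(u_0+u_-)+\eta,\qquad u_0\in\cD(T),\ u_-\in\cN_-,\ \eta\in\cN.
\end{equation}
\end{lemma}
\begin{proof}
For $u\in\cD(T^*)$, $\eta\in\cN$ and $f\in\cD(A)$, equation \eqref{eq:T} gives
\begin{equation}\label{eq:green}
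\ip{(A+i)f}{Ju+\eta}=\ip f{(T^*-i)u}_+.
\end{equation}
Thus $Ju+\eta\in\cW$. Conversely, let $v\in\cW$. Then $\ip{(A+i)f}v=\ip fw_+$ for some $w\in\cH_+$ and all $f\in\cD(A)$. The operator $T^*-i$ maps $\cD(T)\dotplus\cN_-$ onto $\ran(T-i)\oplus\cN_-=\cH_+$, so $w=(T^*-i)(u_0+u_-)$ for some $u_0,u_-$. By \eqref{eq:green}, $v-J(u_0+u_-)\in\cN$.

If $v=0$ in \eqref{eq:decomp}, then $u_0+u_-\in\cN_+$ by \eqref{eq:Nplus}. Proposition \ref{prop:vN} gives $u_0=u_-=0$, and then $\eta=0$.
\end{proof}

\section{The main result}
We begin with two lemmas. The first is the completion of the square used in \cite{F18,F21}, written so that no inverse is needed. Call a pair $(v,v')\in\cH\times\cH$ \emph{admissible} if there is an $e\in\cE$, necessarily unique, such that
\begin{equation}\label{eq:adm}
\ip f{v'}-\ip{Af}v=2i\ip{Qf}e,\qquad f\in\cD(A).
\end{equation}
For such a pair put $\omega(v,v'):=\Imag\ip v{v'}-\|e\|^2$. The admissible pairs form a linear space containing the graph of $A$. Their first components lie in $\cW$.

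\begin{lemma}\label{lem:square}
The infimum of $\Imag\ip{f+v}{Af+v'}$ over $f\in\cD(A)$ is $\omega(v,v')$ if $(v,v')$ is admissible, and $-\infty$ otherwise. In particular, $\omega$ is unchanged when an element of the graph of $A$ is added.
\end{lemma}
\begin{proof}
Let $\varphi(f)$ be the left side of \eqref{eq:adm}. Then
\[
\Imag\ip{f+v}{Af+v'}=\|Qf\|^2+\Imag\varphi(f)+\Imag\ip v{v'}.
\]
For an admissible pair this equals $\|Qf+e\|^2+\omega(v,v')$, and $Q\cD(A)$ is dense in $\cE$. Otherwise, by the Riesz theorem, there are $f_n$ with $\|Qf_n\|\le1$ and $|\varphi(f_n)|\to\infty$. After a change of phases, $\Imag\varphi(f_n)\to-\infty$.
\end{proof}

\begin{lemma}\label{lem:omega}
Let $v=Ju+\eta$ with $u\in\cD(T^*)$ and $\eta\in\cN$. A pair $(v,v')$ is admissible if and only if there is an $x\in\cE$ with
\begin{equation}\label{eq:action}
J^*(v'+iv)=(T^*+i)u+2iJ^*\eta+2iQ^*x.
\end{equation}
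In this case $x$ is unique, and
\begin{equation}\label{eq:omega}
\omega(v,v')=\Imag\ip u{T^*u}_++\Imag\ip\eta{v'+iv}-\|\eta\|^2-\|x\|^2.
\end{equation}
\end{lemma}
\begin{proof}
The left side of \eqref{eq:adm} equals $\ip f{v'-iv}-\ip{(A+i)f}v$. By \eqref{eq:green}, condition \eqref{eq:adm} is therefore equivalent to
\[
J^*(v'-iv)=(T^*-i)u+2iQ^*e.
\]
Adding the identity $2iJ^*v=2iu-2iQ^*Qu+2iJ^*\eta$ turns this into \eqref{eq:action} with $x=e-Qu$. Uniqueness follows from the injectivity of $Q^*$. Pairing \eqref{eq:action} with $u$ and taking imaginary parts, we get
\begin{align*}
\Imag\ip{Ju}{v'+iv}&=\Imag\ip u{T^*u}_++\|Ju\|^2+\|Qu\|^2+2\Real\ip{Ju}\eta+2\Real\ip{Qu}x\\
&=\Imag\ip u{T^*u}_++\|v\|^2-\|\eta\|^2+\|e\|^2-\|x\|^2.
\end{align*}
The left side is $\Imag\ip v{v'}+\|v\|^2-\Imag\ip\eta{v'+iv}$, and \eqref{eq:omega} follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be closed and dissipative, and let $B$ be any extension of $A$, with $\cD(B)=\cD(A)\dotplus\cV$. Then $B$ is dissipative if and only if every $v\in\cV$ has the following three properties:

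i) $v=Ju+\eta$ with $u\in\cD(T^*)$ and $\eta\in\cN$;

ii) $J^*(B+i)v=(T^*+i)u+2iJ^*\eta+2iQ^*x$ for some $x\in\cE$;

iii) $\Imag\ip u{T^*u}_++\Imag\ip\eta{(B+i)v}\ge\|\eta\|^2+\|x\|^2$.

\noindent The validity of ii) and iii) does not depend on the representation chosen in i).
\end{theorem}
\begin{proof}
By Lemma \ref{lem:square}, $B$ is dissipative if and only if, for every $v\in\cV$, the pair $(v,Bv)$ is admissible and $\omega(v,Bv)\ge0$. Admissibility implies $v\in\cW$, which is i) by Lemma \ref{lem:W}. Now apply Lemma \ref{lem:omega}.
\end{proof}

To list all solutions of i)--iii), we introduce the Hilbert space
\[
\cK:=\cN_-\oplus\big((\cN\oplus\cE)\ominus\cN_+\big),
\]
which makes sense by \eqref{eq:Nplus}. A vector $(\zeta,y)\in\cN\oplus\cE$ is orthogonal to $\cN_+$ if and only if $J^*\zeta+Q^*y\in\ran(T+i)$. We may therefore define a bounded operator $\gamma:\cK\to\cH$ by
\[
\gamma(u_-,\zeta,y):=Ju_--\zeta+2iJ(T+i)^{-1}(J^*\zeta+Q^*y).
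\]

\begin{theorem}\label{thm:param}
The formula
\[
B_K(f+\xi+\gamma K\xi)=Af+i\xi-i\gamma K\xi,\qquad f\in\cD(A),\ \xi\in\cD(K),
\]
defines a bijection between the contractions $K:\cD(K)\to\cK$, defined on linear subspaces $\cD(K)\subset\cN$, and the dissipative extensions of $A$. We have $\dim\cD(B_K)/\cD(A)=\dim\cD(K)$ whenever one side is finite. The extension $B_K$ is maximally dissipative if and only if $\cD(K)=\cN$. In that case
\begin{equation}\label{eq:res}
(B_K+i)^{-1}=(B_0+i)^{-1}+\tfrac1{2i}\gamma KP_\cN,
\end{equation}
where $P_\cN$ is the orthogonal projection onto $\cN$ and $B_0$ corresponds to the zero operator on $\cN$.
\end{theorem}
\begin{proof}
We claim that
\begin{equation}\label{eq:coord}
(f,\xi,k)\mapsto(f+\xi+\gamma k,\ Af+i\xi-i\gamma k)
\end{equation}
is a linear bijection from $\cD(A)\times\cN\times\cK$ onto the admissible pairs, and that $\omega=\|\xi\|^2-\|k\|^2$ in these coordinates.

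For any pair $(v,v')$ there are unique $f\in\cD(A)$ and $\xi\in\cN$ with $v'+iv=(A+i)f+2i\xi$. Subtracting $(f,Af)$, we may assume that $f=0$. By Lemmas \ref{lem:W} and \ref{lem:omega}, the pair is admissible if and only if $v$ has the form \eqref{eq:decomp} and
\[
(T+i)u_0=2i\big(J^*(\xi-\eta)-Q^*x\big)
\]
for some $x\in\cE$. The vectors $u_0,u_-,\eta,x$ are then unique. With $k=(u_-,\xi-\eta,-x)$, these conditions say exactly that $k\in\cK$ and $v=\xi+\gamma k$. Then $v'=2i\xi-iv=i\xi-i\gamma k$. By \eqref{eq:omega} and Proposition \ref{prop:vN},
\[
\omega(v,v')=-\|u_-\|^2+2\Real\ip\eta\xi-\|\eta\|^2-\|x\|^2=\|\xi\|^2-\|k\|^2.
\]
This proves the claim.

Consider the subspaces of $\cH\times\cH$ which contain the graph of $A$ and on which $\Imag\ip v{v'}\ge0$. By Lemma \ref{lem:square} and the claim, they correspond under \eqref{eq:coord} to the subspaces of $\cN\times\cK$ on which $\|k\|\le\|\xi\|$. These are the graphs of contractions $K$.

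Each such subspace of $\cH\times\cH$ is the graph of an operator. Indeed, if it contains $(0,v')$, then $\Imag\ip f{Af+v'}\ge0$ for all $f\in\cD(A)$. Replacing $f$ by $tf$ and letting $t\downarrow0$ gives $\Imag\ip f{v'}\ge0$ on $\cD(A)$, so $v'=0$.

Finally, $(B_K+i)(f+\xi+\gamma K\xi)=(A+i)f+2i\xi$. Together with Proposition \ref{prop:Ph}, this gives the remaining assertions.
\end{proof}

\begin{remark}
If $A$ is symmetric, then $\cE=\{0\}$, $T=A$ and $\cK=\cN_-$, and we recover the classical description of von Neumann and Phillips. If $A$ is sectorial, then $T$ is bounded, $\cN_\pm=\{0\}$ and $\cK=\cN\oplus\cE$; this is the case treated in \cite{AP}. In general, $B_0$ is Phillips' extension, which acts as multiplication by $i$ on $\cN$. The explicit operator $\gamma$ takes the place of the defect operator in Crandall's formula \cite{C}.
\end{remark}

\begin{corollary}\label{cor:span}
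If $\cN\ne\{0\}$, then $\cW$ is the linear span of the domains of the maximally dissipative extensions of $A$.
\end{corollary}
\begin{proof}
Taking $K=0$ and $K$ of rank one shows that this span is $\cD(A)+\cN+\gamma\cK$. By \eqref{eq:coord}, this is the set of first components of admissible pairs, and so it lies in $\cW$. Conversely, let $v=Ju+\eta\in\cW$ and $w=(T^*+i)u+2iJ^*\eta$. Then $v'=Jw-iv$ and $x=\frac i2Qw$ satisfy \eqref{eq:action}.
\end{proof}

\section{The domains of dissipative extensions}
We now prescribe the domain and look for the action. The tool is a lemma on Hermitian forms. Its proof combines a standard separation argument (see \cite[Section 23]{Pi}) with the choice of basis made by Fuchs and Caves \cite{FC} in their study of quantum fidelity.

\begin{lemma}\label{lem:select}
Let $h$ be a Hermitian quadratic form on a complex vector space $\mathcal Z$. Let $X:\mathcal Z\to\mathcal X$ and $Y:\mathcal Z\to\cH$ be linear maps into Hilbert spaces. If $h(z)\le\|Yz\|\,\|Xz\|$ for all $z$, then there is a contraction $C:\mathcal X\to\cH$ such that $h(z)\le\Real\ip{Yz}{CXz}$ for all $z$.
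\end{lemma}
\begin{proof}
Put $\varphi_z(C)=\Real\ip{Yz}{CXz}-h(z)$. We first show that, for any $z_1,\dots,z_n$, there is a contraction $C$ with
\begin{equation}\label{eq:sum}
\textstyle\sum_k\varphi_{z_k}(C)\ge0.
\end{equation}
Pulling back by $\lambda\mapsto\sum\lambda_kz_k$, we may assume that $\mathcal Z=\C^n$ and that $(z_k)$ is its standard basis. The sum is then a trace, and can be computed in any orthonormal basis.

Suppose that $X$ and $Y$ are injective, and put $P=X^*X$. The positive definite matrix
\[
M=P^{-1/2}\big(P^{1/2}Y^*YP^{1/2}\big)^{1/2}P^{-1/2}
\]
satisfies $MPM=Y^*Y$. Hence $Y=CXM$ for a contraction $C$ which is isometric on $\ran X$. If $Mz=\mu z$, then $Yz=\mu CXz$, and so $\ip{Yz}{CXz}=\|Yz\|\,\|Xz\|\ge h(z)$. Summing over an orthonormal eigenbasis of $M$ gives \eqref{eq:sum}.

In general, apply this to the injective maps $z\mapsto(Xz,\delta z)$ and $z\mapsto(Yz,\delta z)$, which also satisfy the hypothesis. Compressing the resulting contraction to a map $\mathcal X\to\cH$ gives \eqref{eq:sum} up to an error $O(\delta)$. A weak cluster point as $\delta\to0$ satisfies \eqref{eq:sum}.

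The contractions form a convex set which is compact in the weak operator topology, and each $\varphi_z$ is affine and continuous. It thus suffices to satisfy finitely many inequalities $\varphi_{z_k}(C)\ge0$ at once. If this were impossible, the compact convex set of vectors $(\varphi_{z_k}(C))_k\in\R^n$ would be disjoint from $[0,\infty)^n$. By separation, there would be $t_k\ge0$ with $\sum t_k\varphi_{z_k}(C)<0$ for every contraction $C$. This contradicts \eqref{eq:sum} for the vectors $t_k^{1/2}z_k$.
\end{proof}

A seminorm is called \emph{Hilbertian} if its square is a Hermitian quadratic form.

\begin{theorem}\label{thm:domain}
Let $\cD$ be a linear space with $\cD(A)\subset\cD\subset\cH$. Let $F:\cD\to\cH$ be linear, and let $p$ be a Hilbertian seminorm on $\cD$. Then $A$ has a dissipative extension $B$ with
\[
\cD(B)=\cD\qquad\text{and}\qquad\|(B-F)v\|\le p(v)\quad\text{for all }v\in\cD
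\]
if and only if
\begin{equation}\label{eq:dom}
\Imag\ip w{Af-F(w+f)}\le\|w\|\,p(w+f),\qquad w\in\cD,\ f\in\cD(A).
\end{equation}
\end{theorem}
\begin{proof}
If $B$ exists, the left side of \eqref{eq:dom} equals $\Imag\ip w{(B-F)(w+f)}-\Imag\ip w{Bw}$, which is at most $\|w\|\,p(w+f)$.

Conversely, assume \eqref{eq:dom}. Let $\mathcal X$ be the completion of $\cD/\ker p$, and write $[v]$ for the class of $v$. Apply Lemma \ref{lem:select} on $\mathcal Z=\cD\times\cD(A)$, with $X(w,f)=[w+f]$, $Y(w,f)=w$, and $h$ the left side of \eqref{eq:dom}. With the resulting $C$, put $Bv=Fv+iC[v]$. Then $\|(B-F)v\|\le p(v)$ and
\[
\Imag\ip w{Bw}+\Imag\ip w{(B-A)f}\ge0,\qquad w\in\cD,\ f\in\cD(A).
\]
The choice $f=0$ shows that $B$ is dissipative. Since $f$ may be multiplied by any scalar, $(B-A)f$ is orthogonal to the dense space $\cD$. Thus $B\supset A$.
\end{proof}

Taking $F=0$, we see that $\cD$ is the domain of a dissipative extension if and only if \eqref{eq:dom} holds for some $p$; for necessity, take $p(v)=\|Bv\|$. If $\cD$ is a Hilbert space continuously embedded in $\cH$, then every dissipative operator on $\cD$ is bounded from $\cD$ to $\cH$ by the closed graph theorem. This proves the assertion about \eqref{eq:introdom}.

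For a dual pair, take $F=\At^*$ and let $p$ vanish on $\cD(A)$. We find that some $\cL$ with $\|\cL v\|\le p(v)$ makes $A_{\cV,\cL}$ dissipative if and only if
\[
-\Imag\ip{f+v}{\At^*(f+v)}\le\|f+v\|\,p(v),\qquad f\in\cD(A),\ v\in\cV.
\]
This determines exactly how far from proper an extension has to be.

\begin{corollary}\label{cor:quasi}
i) Let $F\supset A$ and $c>0$, and suppose that $F+ic$ is dissipative. Then $A$ has a dissipative extension $B$ with $\cD(B)=\cD(F)$. If $F+ic$ is maximally dissipative, then $B$ can be chosen maximally dissipative.

ii) Let $P$ be bounded and $A+P$ dissipative. Then the dissipative extensions of $A$ and of $A+P$ have the same domains, and so do their maximally dissipative extensions.
\end{corollary}
\begin{proof}
i) Define a Hilbertian seminorm on $\cD(F)$ by $a(v)^2=\Imag\ip v{Fv}+c\|v\|^2$. For $f\in\cD(A)$ we have $a(f)\ge\sqrt c\,\|f\|$. With $v=w+f$, it follows that
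\[
\sqrt c\,\|w\|-a(w)\le\sqrt c\,\|v\|+a(f)-a(w)\le\sqrt c\,\|v\|+a(v).
\]
The left side of \eqref{eq:dom} is $c\|w\|^2-a(w)^2$. If this is positive, then it is at most
\[
2\sqrt c\,\|w\|\big(\sqrt c\,\|v\|+a(v)\big)\le\|w\|\,p(v),\qquad p(v)^2:=8c\big(c\|v\|^2+a(v)^2\big).
\]
Theorem \ref{thm:domain} now provides $B$ with $\|(B-F)v\|\le p(v)$.

Suppose that $F+ic$ is maximally dissipative. For $\mu>0$ and $v=(F+i(c+\mu))^{-1}h$, we have $a(v)^2+\mu\|v\|^2=\Imag\ip vh$. Hence $\|v\|\le\|h\|/\mu$ and $a(v)^2\le\|h\|^2/\mu$. For large $\mu$, therefore, $\|(B-F)(F+i(c+\mu))^{-1}\|<1$, and $B+i(c+\mu)$ is onto.

ii) If $B'$ is a (maximally) dissipative extension of $A+P$, apply i) to $F=B'-P$ and $c>\|P\|$. The roles of $A$ and $A+P$ are symmetric.
\end{proof}

\begin{example}
Let $\Omega\subset\R^d$ be a smooth bounded domain, and let $A=-i\Delta$ on $H^2_0(\Omega)$. For a smooth complex function $\sigma$ on $\partial\Omega$, let $F=-i\Delta$ on $\{v\in H^2(\Omega):\partial_\nu v=\sigma v\}$. By standard elliptic theory, $F+ic$ is maximally dissipative for large $c$. Thus every such Robin domain is the domain of a maximally dissipative extension of $A$, although $F$ itself is not dissipative when, for example, $\sigma>0$.
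\end{example}

\begin{remark}
If $\dim\cN<\infty$, Theorems \ref{thm:param} and \ref{thm:domain} characterize the domains of the \emph{maximally} dissipative extensions: one adds the condition $\dim\cD/\cD(A)=\dim\cN$. If $\dim\cN=\infty$, these domains are listed by Theorem \ref{thm:param}, and Corollary \ref{cor:quasi} gives a sufficient condition. We do not have an intrinsic characterization of them in that case.
\end{remark}

\section{Applications to dual pairs}
From now on, $A$ and $\At$ are the closures of $S+iV$ and $S-iV$, and we use the identifications of Example \ref{ex:core}. The sum $\cD(V_F^{1/2})\dotplus\ker(V^*+1)$ is direct, since a vector in both spaces is orthogonal to $\cD(V)$ in $\cH_+$. We write its elements as $v=v_F+\kappa$.

\subsection{The criterion without hypotheses}
The subtraction of a defect vector in the next theorem has a counterpart for sectorial operators in \cite{AP}.

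\begin{theorem}\label{thm:pair}
The operator $A_{\cV,\cL}$ is dissipative if and only if $\cV\subset\cD(V_F^{1/2})\dotplus\ker(V^*+1)$ and, for every $v=v_F+\kappa\in\cV$, we have $\cL v-2i\kappa\in\ran V_F^{1/2}$ and \eqref{eq:new} holds. With
\[
g:=V_F^{-1/2}(\cL v-2i\kappa),\qquad\beta(v):=\Imag\ip v{\At^*v}+2\Real\ip v\kappa-\|V_F^{1/2}v_F\|^2,
\]
inequality \eqref{eq:new} is equivalent to
\begin{equation}\label{eq:beta}
\beta(v)+\Imag\ip\kappa{V_F^{1/2}g}\ge\tfrac14\|g\|^2.
\end{equation}
If $A_{\cV,\cL}$ is dissipative and $v\in\cV$, then
\begin{equation}\label{eq:both}
v\in\cD(V_K^{1/2})\iff\kappa\in\ran V_F^{1/2}\iff\cL v\in\ran V_F^{1/2}.
\end{equation}
\end{theorem}
\begin{proof}
Let $v\in\cV$ and $v'=(\At^*+\cL)v$. It suffices to test \eqref{eq:adm} on the core $\cD(V)$, where it reads
\begin{equation}\label{eq:admpair}
\ip f{\cL v}+2i\ip{Vf}v=2i\ip{V_F^{1/2}f}e.
\end{equation}
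If this holds, then $f\mapsto\ip{(V+1)f}v$ is bounded in the norm of $\cH_+$. It therefore equals $\ip f{v_F}_+=\ip{(V+1)f}{v_F}$ for some $v_F\in\cH_+$, and $\kappa:=v-v_F\in\ker(V^*+1)$.

For any $v=v_F+\kappa$ we have
\begin{equation}\label{eq:Vv}
\ip{Vf}v=\ip{V_F^{1/2}f}{V_F^{1/2}v_F}-\ip f\kappa,\qquad f\in\cD(V).
\end{equation}
So \eqref{eq:admpair} becomes $\ip f{\cL v-2i\kappa}=\ip{V_F^{1/2}f}{2i(e-V_F^{1/2}v_F)}$. By \eqref{eq:range}, this is solvable exactly when $\cL v-2i\kappa\in\ran V_F^{1/2}$, and then $2ie=g+2iV_F^{1/2}v_F$. The criterion now follows from Lemma \ref{lem:square}.

To obtain \eqref{eq:beta}, substitute $\cL v=2i\kappa+V_F^{1/2}g$ in \eqref{eq:new} and expand the square. The term $\Imag\ip{V_F^{1/2}v_F}g$ occurs on both sides and cancels.

The first equivalence in \eqref{eq:both} follows from \eqref{eq:Vv}, Proposition \ref{prop:AN} and \eqref{eq:range}. The second holds because $\cL v-2i\kappa\in\ran V_F^{1/2}$.
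\end{proof}

Thus the two hypotheses \eqref{eq:hyp} hold or fail together, in agreement with \cite[Theorem 4.5]{F18}. The following example shows that they can fail.

\begin{example}\label{ex:point}
In $L^2(\R^2)$, let $V=-\Delta$ on $C_c^\infty(\R^2\setminus\{0\})$, and let $S$ be multiplication by a bounded real function. Then $V_F=V_K=-\Delta$ on $H^2(\R^2)$. The space $\ker(V^*+1)$ is spanned by $G=(1-\Delta)^{-1}\delta_0$, and $\|G\|^2=1/(4\pi)$. Since $\widehat G$ is a multiple of $(1+|\xi|^2)^{-1}$, we have
\[
G\notin\cD(V_F^{1/2})\quad\text{and}\quad G\notin\ran V_F^{1/2}.
\]
Let $\cV$ be spanned by $v=\phi+G$, where $\phi\in H^2(\R^2)$ and $\phi(0)=\alpha$. Using $V^*v=-\Delta\phi-G$ and $\ip G{(1-\Delta)\phi}=\alpha$, we find $\beta(v)=\Real\alpha+1/(4\pi)$. Hence $A_{\cV,\cL}$ is dissipative if and only if
\[
\cL v=2iG+(-\Delta)^{1/2}g\quad\text{with}\quad g\in H^1(\R^2),\qquad\Real\alpha+\frac1{4\pi}+\Imag\ip G{(-\Delta)^{1/2}g}\ge\frac14\|g\|^2.
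\]
As $G\notin H^1(\R^2)$, there is such a $g$ for every $\alpha\in\C$. All these extensions violate both conditions in \eqref{eq:hyp}, and the proper extension on the same domain is never dissipative. For $S=0$ they are, up to the factor $i$, among the extensions found in \cite{AP}.
\end{example}

\begin{remark}\label{rem:correction}
Lemma 5.7 and Corollary 5.9 in the arXiv version of \cite{F18} assert that \eqref{eq:hyp} is necessary for dissipativity whenever $V_F=V_K$. Example \ref{ex:point} contradicts this. The proof there applies a spectral projection of $V_F$ to vectors of $\cD(\overline V)$, and this domain need not be invariant.

Both statements are correct if $V$ is essentially selfadjoint, since then $\kappa=0$ in Theorem \ref{thm:pair}. For every other $V$ with $V_F=V_K$, they fail when $S=0$: the extension $B_0$ has domain $\cD(A)\dotplus\ker(V^*+1)$, which lies in $\cD(\At^*)$ but not in $\cD(V_K^{1/2})$.
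\end{remark}

\subsection{Boundary conditions which can be made dissipative}
For finite-dimensional $\cV$, the domain problem reduces to a matrix inequality.

\begin{corollary}\label{cor:finite}
Let $\dim\cV<\infty$. There is an $\cL$ for which $A_{\cV,\cL}$ is dissipative if and only if $\cV\subset\cD(V_F^{1/2})\dotplus\ker(V^*+1)$ and, for some $C\ge0$,
\[
\beta(v)\ge-C\|\kappa\|^2\qquad\text{for all }v=v_F+\kappa\in\cV.
\]
\end{corollary}
\begin{proof}
Suppose that $\cL$ exists. The vectors $g$ range over a finite-dimensional space, so $\|V_F^{1/2}g\|\le M\|g\|$ for some $M$. By \eqref{eq:beta},
\[
\beta(v)\ge\tfrac14\|g\|^2-M\|\kappa\|\,\|g\|\ge-M^2\|\kappa\|^2.
\]
Conversely, let $P_R$ be the spectral projection of $V_F$ for $[0,R]$, and put $\cL v=2i(\kappa+V_FP_R\kappa)$. Then $g=2iV_F^{1/2}P_R\kappa$, and \eqref{eq:beta} reads
\[
\beta(v)+\|V_F^{1/2}P_R\kappa\|^2\ge0.
\]
If $\kappa\ne0$, then $\kappa\notin\cD(V_F^{1/2})$, so $\|V_F^{1/2}P_R\kappa\|$ increases to infinity with $R$. By compactness, this is uniform on the unit sphere of the finite-dimensional space of the vectors $\kappa$. A sufficiently large $R$ therefore works.
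\end{proof}

There are two extreme cases. If $\cV\subset\cD(V_F^{1/2})$, then $\kappa=0$, and a suitable $\cL$ exists only if $\cL=0$ already works. If $\cV\cap\cD(V_F^{1/2})=\{0\}$, then $v\mapsto\kappa$ is injective, and the inequality for $\beta$ is automatic.

\section{The role of a bounded imaginary part}
If $V$ is bounded, every dissipative extension has the form \eqref{eq:AVL} by \cite[Lemma 6.2]{F18}. We finish with the converse.

\begin{theorem}\label{thm:bounded}
All dissipative extensions of $A$ have domain in $\cD(\At^*)$ if and only if $V$ is bounded or $A$ is maximally dissipative.
\end{theorem}
\begin{proof}
If $A$ is maximal, there is nothing to prove. If $V$ is bounded, the norms of $\cH_+$ and $\cH$ are equivalent, and $\cW=\cD(A^*)=\cD(\At^*)$.

Conversely, suppose that $\cN\ne\{0\}$ and that all dissipative extensions have domain in $\cD(\At^*)$. By Corollary \ref{cor:span}, both $\cN$ and $\cD(T)$ lie in $\cD(\At^*)$. The closed graph theorem gives a constant $C$ such that
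\[
\|\At^*\eta\|\le C\|\eta\|\quad(\eta\in\cN),\qquad\|(\At^*+i)u\|\le C\|(T+i)u\|_+\quad(u\in\cD(T)).
\]
Below, $C$ may change from line to line. For $f\in\cD(V)$ and $\eta\in\cN$ we have $\ip{2iVf}\eta=\ip f{i\eta-\At^*\eta}$. The first estimate thus gives
\[
\|P_\cN(V+1)f\|\le C\|f\|.
\]
The second estimate, applied to $u\in\cD(A)$ and combined with \eqref{eq:T}, gives $\|h\|\le C\|J^*h\|_+$ for all $h\in\ran(A+i)=\cN^\perp$. Take $h=(1-P_\cN)(V+1)f$. Since $J^*(V+1)f=f$ and $\|J^*\|\le1$, we obtain $\|h\|\le C\|f\|_+$. Altogether,
\[
\|(V+1)f\|\le C\|f\|_+\le C\|(V+1)f\|^{1/2}\|f\|^{1/2},\qquad f\in\cD(V).
\]
Hence $V$ is bounded.
\end{proof}

\begin{example}
Let $\cH=L^2(0,1)$ and $0\le V\in L^2(0,1)$, and let $A$ be the closure of $f\mapsto if'+iVf$ on $C_c^\infty(0,1)$. The function $V$ may be unbounded and may vanish on a set of positive measure. We have $\cD(A)=H^1_0(0,1)$, $\cD(\At^*)=H^1(0,1)$, $\cE=L^2(\{V>0\})$ and $\cH_+=L^2((1+V)\,dt)$. Moreover,
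\[
T^*u=\frac{iu'}{1+V},\qquad\cD(T^*)=\Big\{u\in AC[0,1]:\int_0^1\frac{|u'|^2}{1+V}\,dt<\infty\Big\}.
\]
The space $\cN$ is spanned by $\exp\int_0^t(1+V)$, which lies in $\cD(T^*)$. We may therefore take $\eta=0$ in Theorem \ref{thm:main}. Conditions ii) and iii) become
\[
Bv=iv'+iVv+2iV^{1/2}x,\qquad2\|x\|^2\le|v(1)|^2-|v(0)|^2.
\]
If $v(1)=0$, these force $x=0$ and $v\in H^1_0(0,1)$. Since $\dim\cN=1$, the maximally dissipative extensions of $A$ are precisely the operators
\begin{align*}
\cD(B_{\rho,\chi})&=\{v\in AC[0,1]:\ v(0)=\rho v(1),\ \ v'+2v(1)V^{1/2}\chi\in L^2(0,1)\},\\
B_{\rho,\chi}v&=iv'+iVv+2iv(1)V^{1/2}\chi,
\end{align*}
where $\rho\in\C$, $\chi\in\cE$ and $|\rho|^2+2\|\chi\|^2\le1$. The domain lies in $\cD(\At^*)$ exactly when $V^{1/2}\chi\in L^2(0,1)$. This holds for all such $\chi$ if and only if $V$ is essentially bounded.
\end{example}

\begin{thebibliography}{99}
\bibitem{AN} T.~Ando and K.~Nishio, Positive selfadjoint extensions of positive symmetric operators, T\^ohoku Math. J. \textbf{22} (1970), 65--75.
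\bibitem{AtE} W.~Arendt and A.~F.~M.~ter Elst, Sectorial forms and degenerate differential operators, J. Operator Theory \textbf{67} (2012), 33--72.
\bibitem{Arl} Yu.~Arlinski\u\i, Boundary triplets and maximal accretive extensions of sectorial operators, in: Operator Methods for Boundary Value Problems, Cambridge University Press, 2012, 35--72.
\bibitem{AP} Yu.~M.~Arlinski\u\i\ and A.~B.~Popov, $m$-Accretive extensions of a sectorial operator, Sb. Math. \textbf{204} (2013), 1085--1121.
\bibitem{AG} Gr.~Arsene and A.~Gheondea, Completing matrix contractions, J. Operator Theory \textbf{7} (1982), 179--189.
\bibitem{C} M.~G.~Crandall, Norm preserving extensions of linear transformations on Hilbert spaces, Proc. Amer. Math. Soc. \textbf{21} (1969), 335--340.
\bibitem{CP} M.~G.~Crandall and R.~S.~Phillips, On the extension problem for dissipative operators, J. Funct. Anal. \textbf{2} (1968), 147--176.
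\bibitem{F18} C.~Fischbacher, The nonproper dissipative extensions of a dual pair, Trans. Amer. Math. Soc. \textbf{370} (2018), 8895--8920; arXiv:1706.01904.
\bibitem{F21} C.~Fischbacher, Extensions of dissipative operators with closable imaginary part, Opuscula Math. \textbf{41} (2021), 381--393.
\bibitem{FNW} C.~Fischbacher, S.~Naboko and I.~Wood, The proper dissipative extensions of a dual pair, Integral Equations Operator Theory \textbf{85} (2016), 573--599.
\bibitem{FPW} C.~Fischbacher, A.~F.~Pati\~no L\'opez and M.~Winklmeier, Complete non-selfadjointness of extensions of symmetric operators with bounded dissipative perturbations, arXiv:2509.19806.
\bibitem{FC} C.~A.~Fuchs and C.~M.~Caves, Mathematical techniques for quantum communication theory, Open Syst. Inf. Dyn. \textbf{3} (1995), 345--356.
\bibitem{Ph} R.~S.~Phillips, Dissipative operators and hyperbolic systems of partial differential equations, Trans. Amer. Math. Soc. \textbf{90} (1959), 193--254.
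\bibitem{Pi} G.~Pisier, Grothendieck's theorem, past and present, Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323; arXiv:1101.4195.
\end{thebibliography}
\end{document}
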